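\documentclass{article}
\usepackage[left=30truemm, right=30truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\cov}{\operatorname{cov}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\eps}{\varepsilon}

\title{The Minimum Degree Threshold for Almost Partitioning a Graph into $k$-connected Subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix an integer $k\geq 2$.
A $k$-proper partition of a graph divides its vertices into sets that induce $k$-connected subgraphs.
The minimum degree $\delta$ that forces such a partition in a graph of order $n$ is known to have order $\sqrt n$.
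A result of Nikiforov and Schelp, which allows $o(n)$ vertices to be left over, also requires $\delta$ of this order.
We show that the true threshold for leaving only $o(n)$ vertices is exponentially smaller: it is $(k-1)\log n/\log\log n$, and it is sharp.
Below the threshold, there are graphs in which disjoint $k$-connected subgraphs cover only $o(n)$ vertices, and we determine the fraction that can always be covered up to a factor $1+o(1)$ in the exponent.
Above the threshold, $O(n/\delta)$ disjoint $k$-connected subgraphs always cover all but $O(n/\delta^2)$ vertices.
Both of these bounds have the best possible order, from the threshold up to degrees of order $\sqrt n$.
\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple.
We write $|G|$ for the order of a graph $G$, $\delta(G)$ for its minimum degree, and $G[X]$ for the subgraph induced by $X\subseteq V(G)$.
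A graph is \textit{$k$-connected} if it has more than $k$ vertices and cannot be disconnected by deleting fewer than $k$ of them.
We often use the fact that a $k$-connected graph remains $k$-connected when we add a vertex with at least $k$ neighbors in it.
The letter $k$ always denotes an integer with $k\geq2$, and logarithms have base $2$.
Other terminology follows Diestel~\cite{Diestel}.

\subsection{Partitioning a graph into highly connected subgraphs}

A degree bound that does not depend on the order of the graph is enough to produce one highly connected subgraph.

\begin{theorem}[Mader~\cite{Mader}]\label{mader}
  Every nonempty graph $G$ with at least $2k|G|$ edges has a $k$-connected subgraph.
\end{theorem}

Much more is needed if the whole graph is to be divided into such subgraphs.
A partition of $V(G)$ is \textit{$k$-proper} if each of its parts induces a $k$-connected subgraph.
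Ferrara, Magnant and Wenger~\cite{Ferrara} proved that minimum degree $2k\sqrt n$ forces a $k$-proper partition of a graph of order $n$.
They also constructed graphs of minimum degree $(1+o(1))\sqrt{(k-1)n}$ that have none.
Borozan et al.\ found the correct order in both $k$ and $n$.

\begin{theorem}[\cite{Borozan}]\label{borozan}
  Let $c=\frac{2123}{180}$. Every graph $G$ of order $n$ with $\delta(G)\geq\sqrt{c(k-1)n}$ has a $k$-proper partition into at most $cn/\delta(G)$ parts.
\end{theorem}

They conjectured that $\delta(G)\geq\sqrt{(k-1)n}$ is enough, and proved this for $k=2$.
The case $k=2$ was extended to degree sums of pairs by Chen, Guo and Yang~\cite{Chen}.
Furuya, Kashima and Ota~\cite{FKO} extended it further to degree sums of independent sets, and described all exceptional graphs.

The examples of Ferrara, Magnant and Wenger fail because of a single vertex, which lies in no $k$-connected subgraph.
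They do not explain how large the degree must be before \textit{most} of the graph can be partitioned.
The closest earlier result on this question is the following, which is presented in \cite{Borozan} as an approximate form of the conjecture.

\begin{theorem}[Nikiforov and Schelp~\cite{NS}]\label{ns}
  For fixed $k$, every graph of order $n$ with minimum degree at least $\sqrt{2(k-1)n}$ has disjoint $k$-connected subgraphs that cover $n-o(n)$ vertices.
\end{theorem}

Its proof repeatedly deletes small separators.
We know of no earlier result that reaches this conclusion with minimum degree $o(\sqrt n)$.

\subsection{The covering number and the deficiency}

A \textit{$k$-packing} of $G$ is a family of disjoint subsets of $V(G)$, each of which induces a $k$-connected subgraph.
Let $\cov_k(G)$ be the largest number of vertices covered by a $k$-packing, and let $\df_k(G)=|G|-\cov_k(G)$.
Thus $G$ has a $k$-proper partition exactly when $\df_k(G)=0$.
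For integers $n>\delta\geq1$, put
\[
  \cov_k(n,\delta)=\min\{\cov_k(G)\mid |G|=n,\ \delta(G)\geq\delta\}
  \quad\text{and}\quad
  \df_k(n,\delta)=n-\cov_k(n,\delta).
\]
Theorem~\ref{borozan} says when $\df_k(n,\delta)$ vanishes.
Our aim is to describe these functions for smaller $\delta$.

They turn out to be governed by two different obstructions.
The first is the known one: some vertices may lie in no $k$-connected subgraph.
It accounts for about $n/\delta^2$ vertices.
The second is that many $k$-connected subgraphs may compete for the same few vertices of high degree, so that only a small proportion of them can be used together.
This obstruction can exclude almost every vertex, but it disappears abruptly at a degree slightly below $\log n$.

\subsection{Main results}

Our main theorem is the following.

\begin{theorem}\label{main}
  For every $k\geq2$ and $0<\eps<1$, there is a constant $C$ with the following property.
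  Let $\delta\geq C$ be an integer, and let $G$ be a graph of order $n$ with $\delta(G)\geq\delta$.
  If $n\leq\delta^{(1-\eps)\delta/(k-1)}$, then $G$ has a $k$-packing with at most $Cn/\delta$ members that covers all but at most $Cn/\delta^2$ vertices.
\end{theorem}

The restriction on $n$ cannot be relaxed, and we can also say what happens beyond it.

\begin{theorem}\label{below}
  Fix $k\geq2$ and $\eps>0$. If $n\geq\delta^{(1+\eps)\delta/(k-1)}$, then
  \[
    \cov_k(n,\delta)=n\left(\frac{\delta}{n^{(k-1)/\delta}}\right)^{1+o(1)},
  \]
  where $o(1)$ tends to $0$ as $\delta\to\infty$, uniformly in $n$.
  In particular, $\cov_k(n,\delta)\leq\delta^{-\eps+o(1)}n$.
\end{theorem}

If $\delta=(c+o(1))\log n/\log\log n$ with $c>0$, then $\delta^\delta=n^{c+o(1)}$.
Hence the two theorems give a sharp threshold.

\begin{corollary}\label{threshold}
  Fix $k\geq2$ and $\eps>0$, and let $n\to\infty$.
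  \begin{enumerate}
    \item If $\delta\geq(k-1+\eps)\log n/\log\log n$, then $\cov_k(n,\delta)=n-o(n)$.
    \item If $\delta\leq(k-1-\eps)\log n/\log\log n$, then $\cov_k(n,\delta)=o(n)$.
  \end{enumerate}
\end{corollary}

For slightly larger degrees, we obtain explicit bounds that allow $k$ to grow with $n$.

\begin{theorem}\label{allk}
  Let $G$ be a graph of order $n\geq2$ with $\delta(G)\geq\delta\geq8k\log n$.
  Then $G$ has a $k$-packing with at most $8n/\delta$ members that covers all but at most $400k^2n/\delta^2$ vertices.
\end{theorem}

Together with the examples of Proposition~\ref{local}, these results determine the order of the deficiency.

\begin{corollary}\label{order}
  Let $\delta\leq\frac12\sqrt{(k-1)n}$.
  \begin{enumerate}
    \item If $k$ and $\eps>0$ are fixed and $\delta\geq(k-1+\eps)\log n/\log\log n$, then $\df_k(n,\delta)=\Theta(n/\delta^2)$.
    \item If $\delta\geq8k\log n$, then $\frac1{32}k^2n/\delta^2\leq\df_k(n,\delta)\leq400k^2n/\delta^2$.
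  \end{enumerate}
\end{corollary}

Thus the deficiency falls from $n-o(n)$ to order $n/\delta^2$ as soon as $\delta$ passes the threshold.
For fixed $k$, the familiar degree of order $\sqrt n$ is just the point at which $n/\delta^2$ falls below a constant.
Our last result shows that, once the first obstruction is excluded by hypothesis, a logarithmic bound also suffices for a full partition.

\begin{theorem}\label{cover}
  Let $G$ be a graph of order $n$, and let $K\geq k+(k-1)\log n$ be an integer.
  If every vertex of $G$ lies in a $K$-connected subgraph, then $G$ has a $k$-proper partition.
\end{theorem}

\begin{remark}
  We do not determine the leading constant in Corollary~\ref{order}, and our results do not address the constant in the conjecture of Borozan et al.
  The examples suggest that $\df_k(n,\delta)=(1+o(1))(k-1)^2n/\delta^2$ when $k$ is fixed and $\log n\leq\delta=o(\sqrt n)$.
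\end{remark}

Three ideas in the proofs come from earlier work.
Passing to the smaller side of a separator, at a cost of $k-1$ neighbors for each halving, was used by Delcourt and Ferber~\cite{DF} for spanning bipartite subgraphs; see also \cite{GHZ}.
Lemma~\ref{unbalanced} adapts Mader's argument with a minimal dense subgraph~\cite{Mader}.
The reweighting in Proposition~\ref{hubs} is the standard multiplicative weights method~\cite{AHK}.

Section~\ref{proofs} contains the proofs that large packings exist.
Section~\ref{sharp} contains the constructions, and completes the proof of Theorem~\ref{below}.

\section{Proofs of the main results}\label{proofs}

\subsection{Splitting along small separators}

To \textit{split} a graph $F$ is to run the following procedure.
Initially $V(F)$ is the only \textit{piece}.
Suppose that some piece $X$ induces a graph that is neither complete nor $k$-connected.
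Choose an inclusion-minimal set $Y\subseteq X$ with $|Y|<k$ such that $F[X]-Y$ is disconnected, and let $A$ be the vertex set of a smallest component of $F[X]-Y$.
Replace $X$ by the two pieces $A$ and $X\setminus A$, and call $(X,A,Y)$ a \textit{split}.

In a split we have $|A|\leq|X|/2$, and every edge between the two new pieces joins $A$ to $Y$.
By minimality, each vertex of $Y$ has a neighbor in each component of $F[X]-Y$.
The pieces that remain when the procedure stops are \textit{final}.
A final piece with more than $k$ vertices induces a $k$-connected graph.

\begin{lemma}\label{count}
  Let $\tau>0$. When a graph $F$ is split, the following hold.
  \begin{enumerate}
    \item[(i)] At most $|F|/\tau$ splits $(X,A,Y)$ have $|A|>\tau$.
    \item[(ii)] Call a vertex $v$ \textit{$\tau$-exposed} if the sum of $|A|$ over the splits $(X,A,Y)$ with $v\in Y$ and $|X|>\tau$ is at least $\tau$.
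    At most $2k|F|/\tau$ vertices are $\tau$-exposed.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The pieces of size greater than $\tau$ that occur during the procedure, if there are any, form a rooted tree under inclusion.
  Its leaves are disjoint, so there are at most $|F|/\tau$ of them.
  A split with $|A|>\tau$ gives a node with two children, and this proves (i).

  The sets $A$ from the splits with $|A|\leq\tau<|X|$ are pairwise disjoint.
  With (i), this shows that the sum of $\min\{|A|,\tau\}$ over all splits with $|X|>\tau$ is at most $2|F|$.
  For a $\tau$-exposed vertex $v$, the splits with $v\in Y$ contribute at least $\tau$ to this sum.
  Since each $Y$ has fewer than $k$ vertices, (ii) follows.
\end{proof}

Splitting once leaves $O(n/\delta)$ vertices uncovered under suitable hypotheses.
The next proposition gains a second factor of $\delta$ by splitting the remainder again.
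A \textit{twin clique} is a set of vertices that all have the same closed neighborhood.

\begin{proposition}\label{twice}
  Let $d\geq8k$, $\Delta\geq0$ and $m\geq1$, where $k(1+\log m)\leq d/8$.
  Let $F$ be a graph in which all but at most $z$ vertices $v$ are assigned a set $\Gamma(v)$ of at least $d$ neighbors.
  Suppose that every vertex belongs to at most $\Delta$ of the sets $\Gamma(v)$, or to a twin clique of size greater than $d$.
  Put $z'=0$ if $m\geq|F|/2$, and $z'=k\Delta|F|/m$ otherwise.
  Then $F$ has a $k$-packing that covers all but at most
  \[
    400k^2|F|/d^2+4z+4z'
  \]
  vertices.
  Each of its members has more than $d/8$ vertices, and each twin clique of size greater than $d$ is contained in one member.
\end{proposition}

\begin{proof}
  Call a final piece \textit{large} if it has more than $d/8$ vertices.
  Large pieces induce $k$-connected graphs, since $d/8\geq k$.
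  In the first run we split $F$.
  Let $W$ be the set of vertices in no large piece of this run.
  In the second run we split $F[W]$.

  Let $Q$ be a twin clique with $|Q|>d$, and let $(X,A,Y)$ be a split with $Q\subseteq X$.
  If some $q\in Q$ belonged to $Y$, then a vertex of $Q\setminus Y$ would be adjacent to all other neighbors of $q$, and hence would lie in every component of $F[X]-Y$.
  Thus $Q\cap Y=\emptyset$, and $Q$ stays in one piece.
  It follows that $Q$ lies in a large piece of the first run, and that $Q$ meets no separator $Y$ of either run.

  A vertex $v$ for which $\Gamma(v)$ is defined is \textit{deprived} in a run if more than $d/8$ vertices of $\Gamma(v)$ belong to separators $Y$ of splits $(X,A,Y)$ with $v\in A$.

  \begin{claim}\label{c1}
    At most $z'$ vertices are deprived in each run.
  \end{claim}
  \begin{proof}
    A vertex $v$ belongs to $A$ in at most $1+\log m$ splits with $|A|\leq m$, since the size of its piece at least halves each time.
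    The separators of these splits contain at most $k(1+\log m)\leq d/8$ vertices.
    So if $v$ is deprived, then $\Gamma(v)$ meets the separator of a split with $|A|>m$.
    There is no such split if $m\geq|F|/2$.
    In general there are at most $|F|/m$ by Lemma~\ref{count}(i), and each of their separators meets at most $k\Delta$ of the sets $\Gamma(v)$.
  \end{proof}

  \begin{claim}\label{c2}
    Let $F'$ be $F$ or $F[W]$, and consider the run on $F'$.
    At most $16k|F'|/d$ vertices $v$ of $F'$ are not deprived, lie in no large piece, and satisfy $|\Gamma(v)\cap V(F')|\geq d/2$.
  \end{claim}
  \begin{proof}
    Put $\tau=d/8$, and let $v$ be such a vertex.
    The first piece of size at most $\tau$ that contains $v$ contains at most $d/8$ vertices of $\Gamma(v)$.
    Every other vertex $x\in\Gamma(v)\cap V(F')$ was separated from $v$ by a split $(X,A,Y)$ with $|X|>\tau$.
    Since $vx$ is an edge, either $v\in A$ and $x\in Y$, or $v\in Y$ and $x\in A$.
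    The first possibility accounts for at most $d/8$ vertices $x$, so the second accounts for at least $d/4$.
    Hence $v$ is $\tau$-exposed, and Lemma~\ref{count}(ii) applies.
  \end{proof}

  \begin{claim}\label{c3}
    In the first run, at most $128k^2|F|/d^2$ vertices $v\in W$ are not deprived, have fewer than $k$ neighbors in every large piece, and satisfy $|\Gamma(v)\setminus W|\geq d/2$.
  \end{claim}
  \begin{proof}
    Put $\tau=d^2/(64k)\geq d/8$, and let $v$ be such a vertex.
    Any piece $Z$ is a union of final pieces, of which at most $8|Z|/d$ are large.
    Hence $Z$ contains at most $8k|Z|/d$ vertices of $\Gamma(v)\setminus W$.
    In particular, the first piece of size at most $\tau$ that contains $v$ contains at most $d/8$ of them.
    As in Claim~\ref{c2}, at least $d/4$ vertices of $\Gamma(v)\setminus W$ lie in the sets $A$ of the splits with $v\in Y$ and $|X|>\tau$.
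    The sizes of these sets $A$ therefore sum to at least $d^2/(32k)$.
    So $v$ is $\tau$-exposed, and Lemma~\ref{count}(ii) applies again.
  \end{proof}

  Take the large pieces of both runs.
  If a remaining vertex has at least $k$ neighbors in a large piece of the first run, add it to one such piece.
  This gives a $k$-packing.
  Claims~\ref{c1} and \ref{c2} show that $|W|\leq z+z'+16k|F|/d$.

  Let $v$ be an uncovered vertex such that $\Gamma(v)$ is defined and $v$ is deprived in neither run.
  If $|\Gamma(v)\setminus W|\geq d/2$, then $v$ is counted by Claim~\ref{c3}.
  Otherwise it is counted by Claim~\ref{c2} with $F'=F[W]$.
  Since $16k/d\leq2$, the number of uncovered vertices is at most
  \[
    z+2z'+\frac{128k^2|F|}{d^2}+\frac{16k|W|}{d}\leq\frac{384k^2|F|}{d^2}+3z+4z'.\qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{allk}]
  Apply Proposition~\ref{twice} to $F=G$ with $d=\delta$, $m=n/2$, $\Delta=n$ and $z=0$, letting $\Gamma(v)$ be the neighborhood of $v$.
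  The members are disjoint and have more than $\delta/8$ vertices each, so there are at most $8n/\delta$ of them.
\end{proof}

\subsection{Highly connected subgraphs of bipartite graphs}

Below degree $\log n$, Proposition~\ref{twice} is useful only if no vertex belongs to too many of the sets $\Gamma(v)$.
Vertices that are chosen very often need a separate argument.
We will use such a vertex only in a subgraph that covers enough other vertices to justify it.

\begin{lemma}\label{unbalanced}
  Let $\mu\geq k$, and let $B$ be a bipartite graph with parts $L$ and $R$ in which every vertex of $L$ has degree $k$.
  If $|L|>\mu|R|$, then $B$ has a $k$-connected subgraph with parts $L'\subseteq L$ and $R'\subseteq R$ such that $|L'|\geq\mu|R'|/k$.
\end{lemma}

\begin{proof}
  For $X\subseteq L$, write $N(X)$ for the set of neighbors of vertices in $X$.
  Choose a minimal nonempty set $L'\subseteq L$ with
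  \begin{equation}\label{eq:dense}
    |L'|>\mu(|N(L')|-k+1),
  \end{equation}
  and put $R'=N(L')$ and $B'=B[L'\cup R']$.
  Since $|R'|\geq k$, we have $|L'|\geq\mu|R'|/k$.
  Each $y\in R'$ has more than $\mu$ neighbors in $L'$, since otherwise deleting these neighbors from $L'$ would leave a smaller nonempty set satisfying \eqref{eq:dense}.

  Suppose that $B'-S$ is disconnected, where $|S|<k$.
  Divide its vertices into nonempty sets $A_1$ and $A_2$ with no edge between them, and put $L_i=L'\cap A_i$.
  Both $L_1$ and $L_2$ are nonempty because $\delta(B')\geq k$.
  By minimality, neither satisfies \eqref{eq:dense}.
  Since $N(L_1)\cap N(L_2)\subseteq S\cap R'$, we obtain
  \[
    |L'|-|S\cap L'|\leq\mu\bigl(|R'|+|S\cap R'|-2(k-1)\bigr)\leq\mu(|R'|-k+1)-\mu|S\cap L'|.
  \]
  This contradicts \eqref{eq:dense}, so $B'$ is $k$-connected.
\end{proof}

The next lemma is the source of the constant $k-1$ in the threshold.
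For a function $c$ on a set $R$ and $R'\subseteq R$, we write $c(R')=\sum_{y\in R'}c(y)$.

\begin{lemma}\label{cheap}
  Let $\delta\geq2$ and $h\geq1$ be integers, and let $\rho>1$ and $\xi,\Lambda>0$.
  Suppose that $\lambda:=8k^2\Lambda\log(2\delta)$ is at most $\delta$.
  Let $B$ be a bipartite graph with parts $L$ and $R$ in which every vertex of $L$ has degree at most $\delta$, and let $c\colon R\to[\delta,\delta\rho^h)$.
  If
  \[
    |E(B)|\geq(k-1)h|L|+\xi\quad\text{and}\quad c(R)\leq\Lambda\xi,
  \]
  then $B$ has a $k$-connected subgraph with parts $L'\subseteq L$ and $R'\subseteq R$ such that $c(R')\leq\lambda\rho|L'|$.
\end{lemma}

\begin{proof}
  For $0\leq i<h$, let $R_i=\{y\in R\mid\delta\rho^i\leq c(y)<\delta\rho^{i+1}\}$.
  Let $x_i(v)$ be the number of neighbors of $v\in L$ in $R_i$, and put $\xi_i=\sum_{v\in L}\max\{x_i(v)-k+1,0\}$.
  Then $\sum_i\xi_i\geq\xi\geq c(R)/\Lambda$.
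  We may therefore fix $i$ with
  \[
    \xi_i>0\quad\text{and}\quad\xi_i\geq c(R_i)/\Lambda\geq\delta\rho^i|R_i|/\Lambda.
  \]
  The positive terms of $\xi_i$ lie in at most $\log(2\delta)$ intervals of the form $[2^j,2^{j+1})$.
  Hence, for some $j\geq0$, the set $L_j=\{v\in L\mid2^j\leq x_i(v)-k+1<2^{j+1}\}$ has more than $\xi_i/(2^{j+1}\log(2\delta))$ elements.

  Put each vertex of $R_i$ into $R^*$ independently with probability $p=\min\{1,2k/2^j\}$.
  Let $L^*$ consist of the vertices of $L_j$ with at least $k$ neighbors in $R^*$.
  If $p=1$, then $L^*=L_j$.
  Otherwise, the number of neighbors of $v\in L_j$ in $R^*$ is binomial with mean at least $2k$.
  By Chebyshev's inequality, it is less than $k$ with probability at most $2k/(k+1)^2<1/2$.
  In either case,
  \[
    \mathbb E|L^*|>\frac{\delta\rho^i|R_i|}{2^{j+2}\Lambda\log(2\delta)}\geq\mu\,\mathbb E|R^*|,
    \quad\text{where }\mu=\frac{k\delta\rho^i}{\lambda}\geq k.
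  \]
  Fix an outcome with $|L^*|>\mu|R^*|$, and keep exactly $k$ edges from each vertex of $L^*$ to $R^*$.
  Lemma~\ref{unbalanced} gives a $k$-connected subgraph with $|L'|\geq\delta\rho^i|R'|/\lambda$.
  Therefore $c(R')\leq\delta\rho^{i+1}|R'|\leq\lambda\rho|L'|$.
\end{proof}

We apply this lemma repeatedly, giving priority to vertices that have already lost many neighbors.

\begin{proposition}\label{hubs}
  Let $0<\eps<1$, let $\delta$ be sufficiently large in terms of $k$ and $\eps$, and let $1\leq n\leq\delta^{(1-\eps)\delta/(k-1)}$.
  Let $B$ be a bipartite graph with parts $U$ and $H$, where $|U|\leq n$ and $|H|\leq n/\delta^{11}$.
  Suppose that every vertex of $U$ has degree between $(1-\eps/4)\delta$ and $\delta$.
  Then $B$ has a $k$-packing that covers all but at most $2n/\delta^3$ vertices of $U$.
\end{proposition}

\begin{proof}
  Put
  \[
    \rho=\frac{\delta}{(\log\delta)^4},\quad
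    h=\left\lceil\frac{\log(n\delta^4)}{\log\rho}\right\rceil,\quad
    \Lambda=\frac{44\log\delta}{\eps},\quad
    \lambda=8k^2\Lambda\log(2\delta),\quad
    \theta=\lambda\rho.
  \]
  Since $\delta$ is large and $\log\rho=(1-o(1))\log\delta$, we have
  \begin{equation}\label{eq:param}
    \lambda\leq\delta,\qquad\theta\geq k,\qquad4\theta\log\delta\leq\frac{\eps\delta}{4},\qquad(k-1)h\leq\left(1-\frac{3\eps}{4}\right)\delta.
  \end{equation}

  We construct the packing one member at a time.
  If $v\in U$ is uncovered and has $j$ covered neighbors, give it the weight $w(v)=\min\{2^{j/\theta},\delta^4\}$.
  Call $v$ \textit{active} if $w(v)<\delta^4$.
  By \eqref{eq:param}, an active vertex has at least $(1-\eps/2)\delta$ uncovered neighbors.
  We show that, as long as there are at least $n/\delta^3$ active vertices, a member can be added without increasing the total weight of the uncovered vertices of $U$.

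  Let $T\geq n/\delta^3$ be the total weight of the active vertices.
  Their weights lie in at most $5\log\delta$ intervals $[2^a,2^{a+1})$.
  Choose $a$ so that the set $L$ of active vertices with weight in $[2^a,2^{a+1})$ has total weight at least $T/(5\log\delta)$.
  Then
  \[
    T/2^a\leq10|L|\log\delta,\quad\text{and hence}\quad|L|\geq n/\delta^8.
  \]
  Let $R$ be the set of uncovered vertices of $H$.
  For $y\in R$, define
  \[
    c(y)=\delta+2^{-a}\sum\{w(v)\mid v\text{ is an active neighbor of }y\}.
  \]
  We have $\delta\leq c(y)\leq\delta+n\delta^4<\delta\rho^h$.
  With $\xi=\eps\delta|L|/4$, we also have
  \[
    c(R)\leq\delta|H|+\delta T/2^a\leq11\delta|L|\log\delta=\Lambda\xi.
  \]
  The graph $B[L\cup R]$ has at least $(1-\eps/2)\delta|L|\geq(k-1)h|L|+\xi$ edges.
  Thus Lemma~\ref{cheap} gives a $k$-connected subgraph with parts $L'$ and $R'$ such that $c(R')\leq\theta|L'|$.
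  The new member consists of $L'\cup R'$ and all other active vertices with at least $k$ neighbors in $R'$.

  An active vertex $v$ that stays uncovered has $j<k\leq\theta$ neighbors in $R'$.
  Its weight increases by at most $(2^{j/\theta}-1)w(v)\leq jw(v)/\theta$.
  The weights of inactive vertices do not change.
  The total increase is therefore at most $2^ac(R')/\theta\leq2^a|L'|$, and this is at most the weight removed by covering $L'$.

  When the process stops, fewer than $n/\delta^3$ vertices are active.
  The total weight is still at most $n$, so at most $n/\delta^4$ uncovered vertices of $U$ are inactive.
\end{proof}

Most vertices in the members of this packing can be released for other purposes, as the next lemma shows.

\begin{lemma}\label{core}
  Let $B$ be a $k$-connected bipartite graph with parts $L$ and $R$.
  Then there is a set $L_1\subseteq L$ with $|L_1|\leq2k(k+1)|R|$ such that $B[L_1\cup R]$ is $k$-connected.
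\end{lemma}

\begin{proof}
  Choose $L_1$ minimal such that $B_1=B[L_1\cup R]$ is $k$-connected.
  For $x\in L_1$, the graph $B_1-x$ has at least $2k-1>k$ vertices and is not $k$-connected.
  So it is disconnected by a set $S$ with $|S|<k$.
  Since $B_1-S$ is connected, $x$ has neighbors $a_x$ and $b_x$ in different components of $B_1-x-S$.
  In particular, $B_1-x$ has no $k$ internally disjoint paths from $a_x$ to $b_x$.

  Form a multigraph on $R$ with one edge $a_xb_x$ for each $x\in L_1$.
  Internally disjoint paths in this multigraph that avoid the edge of $x$ give internally disjoint paths in $B_1-x$.
  Hence every edge has multiplicity at most $k$.
  By Menger's theorem, the underlying simple graph has no $(k+1)$-connected subgraph.
  It has fewer than $2(k+1)|R|$ edges by Theorem~\ref{mader}, and the bound follows.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

We assume throughout that $\delta$ is sufficiently large in terms of $k$ and $\eps$.
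For every vertex $v$, choose a set $O(v)$ of exactly $\delta$ neighbors.
The \textit{load} of a vertex $x$ is the number of vertices $v$ with $x\in O(v)$.
The loads sum to $\delta n$.

Let $H$ be the set of vertices of load greater than $\delta^{12}$, so that $|H|\leq n/\delta^{11}$.
Let $U$ be the set of vertices $v$ of load at most $\delta^5$ with $|O(v)\cap H|\geq(1-\eps/4)\delta$.
Apply Proposition~\ref{hubs} to the bipartite graph that joins each $v\in U$ to $O(v)\cap H$.
We obtain a $k$-packing $\{P_1,\dots,P_t\}$ of this graph that covers all but at most $2n/\delta^3$ vertices of $U$.
Note that $t\leq|H|$.

By Lemma~\ref{core}, there are sets $C_i$ with $P_i\cap H\subseteq C_i\subseteq P_i$ such that $G[C_i]$ is $k$-connected and $|C_i\setminus H|\leq2k(k+1)|P_i\cap H|$.
Put $D_i=P_i\setminus C_i$.
Every vertex of $D_i$ has at least $k$ neighbors in $P_i\cap H$, so
\begin{equation}\label{eq:core}
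  G[C_i\cup D']\text{ is $k$-connected for every }D'\subseteq D_i.
\end{equation}

Let $Z=H\cup C_1\cup\dots\cup C_t$ and $d=\lfloor\eps\delta/4\rfloor$.
Form a graph $F$ from $G-Z$ by adding, for each $i$, a new clique $Q_i$ of size $d+1$ that is completely joined to $D_i$.
Each $Q_i$ is a twin clique of $F$, and $|F|\leq n+(d+1)|H|\leq2n$.
For $v\in Q_i\cup D_i$, put $\Gamma(v)=Q_i\setminus\{v\}$.
For any other vertex $v$ of $F$, put $\Gamma(v)=O(v)\setminus Z$ if this set has at least $d$ elements.
Every vertex of $G-Z$ belongs to at most $\delta^{12}$ of the sets $\Gamma(v)$.

\begin{claim}\label{c4}
  The set $\Gamma(v)$ is defined for all but at most $4n/\delta^3$ vertices of $F$.
\end{claim}
\begin{proof}
  The set $Z\setminus H$ has at most $2k(k+1)|H|$ vertices, each of load at most $\delta^5$.
  Hence $O(v)$ meets $Z\setminus H$ for at most $2k(k+1)n/\delta^6$ vertices $v$.
  Any other vertex $v$ for which $\Gamma(v)$ is undefined satisfies $|O(v)\cap H|>\delta-d\geq(1-\eps/4)\delta$.
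  So either its load exceeds $\delta^5$, or it is a vertex of $U$ that lies in no $P_i$.
  There are at most $n/\delta^4$ vertices of the first kind and at most $2n/\delta^3$ of the second.
\end{proof}

Apply Proposition~\ref{twice} with $\Delta=\delta^{12}$ and $m=\delta^{16}$.
We obtain a $k$-packing of $F$ with at most $16n/d$ members, in which each $Q_i$ lies in one member.
The number of uncovered vertices is at most
\begin{equation}\label{eq:left}
  \frac{800k^2n}{d^2}+\frac{16n}{\delta^3}+\frac{8kn}{\delta^4}.
\end{equation}
It remains to exchange the cliques $Q_i$ for the sets $C_i$.

\begin{claim}\label{c5}
  Let $J$ be a $k$-connected graph that contains $Q_i$ and is disjoint from $C_i$.
  Suppose that the vertices outside $Q_i$ with a neighbor in $Q_i$ form a set $D'\subseteq D_i$.
  Then $J'=(J-Q_i)\cup G[C_i\cup D']$ is $k$-connected.
\end{claim}
\begin{proof}
  We have $|J'|\geq|C_i|>k$.
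  Suppose that $J'-S$ is disconnected, where $|S|<k$.
  By \eqref{eq:core}, the set $(C_i\cup D')\setminus S$ lies in one component.
  Let $A$ be another component.
  As $A$ avoids $D'$, it has no neighbor in $C_i$ in the graph $J'$, and no neighbor in $Q_i$ in the graph $J$.
  Hence $S\setminus C_i$ separates $A$ from $Q_i$ in $J$, a contradiction.
\end{proof}

Apply Claim~\ref{c5} for $i=1,\dots,t$ in turn, each time to the member that contains $Q_i$.
This turns the packing of $F$ into a $k$-packing of $G$ with the same number of members.
A vertex of $G$ is uncovered only if it belongs to $H$ or was uncovered in $F$.
Since $|H|\leq n/\delta^{11}$ and $d\geq\eps\delta/8$, the theorem follows from \eqref{eq:left}.\qed

\subsection{Proof of the lower bound in Theorem~\ref{below}}

Let $G$ have order $n$ and minimum degree at least $\delta$, and put $\nu=n^{(k-1)/\delta}\geq\delta^{1+\eps}$.
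Fix $0<\gamma<1/10$, and let $\delta$ be large in terms of $k$, $\eps$ and $\gamma$.
Put
\[
  h_0=\lfloor(1-3\gamma)\delta/(k-1)\rfloor\quad\text{and}\quad\rho=n^{1/h_0},
  \quad\text{so that}\quad\nu\leq\rho\leq\nu^{1/(1-4\gamma)}.
\]
Define the sets $O(v)$ and the loads as in the preceding subsection, and let $c(y)$ be $\delta$ plus the load of $y$.
Let $H$ now denote the set of vertices of load greater than $\delta^2$; thus $|H|\leq n/\delta$.
For $R\subseteq V(G)$, let $B_R$ be the bipartite graph that joins each $v\notin R$ to $O(v)\cap R$.
We claim that there are a set $R$ and an integer $h\geq1$ with
\begin{equation}\label{eq:choice}
  |E(B_R)|\geq(k-1)hn+\gamma\delta n/5\quad\text{and}\quad c(y)<\delta\rho^h\text{ for all }y\in R.
\end{equation}

If the total load of $H$ is at least $(1-\gamma)\delta n$, take $R=H$ and $h=h_0$.
Then $B_R$ has at least $(1-\gamma)\delta n-\delta|H|\geq(1-2\gamma)\delta n$ edges, and $c(y)<\delta n=\delta\rho^h$.
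Otherwise, take $h=1$.
A uniformly random subset $R$ of $V(G)\setminus H$ gives at least $\gamma\delta n/4$ edges on average, and its vertices satisfy $c(y)\leq\delta+\delta^2<\delta\rho$.
This proves \eqref{eq:choice}.

We have $c(R)\leq2\delta n$.
As long as at most $\gamma\delta n/10$ edges of $B_R$ have been deleted, apply Lemma~\ref{cheap} to the remaining graph with $\xi=\gamma\delta n/10$ and $\Lambda=20/\gamma$, and delete the vertices of the resulting subgraph.
Here $\lambda=160k^2\log(2\delta)/\gamma$.
A step that covers the set $L'\cup R'$ deletes at most $\delta|L'|+c(R')\leq2\lambda\rho|L'|$ edges.
Consequently,
\[
  \cov_k(G)\geq\frac{\gamma\delta n}{20\lambda\rho}\geq\frac{\gamma}{20\lambda}\cdot\frac{\delta n}{\nu^{1/(1-4\gamma)}}.
\]
Now $\nu/\delta\geq\nu^{\eps/(1+\eps)}\geq\delta^\eps$, and $\gamma$ may be arbitrarily small.
Hence $\cov_k(n,\delta)\geq n(\delta/\nu)^{1+o(1)}$.\qed

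\subsection{Proof of Theorem~\ref{cover}}

We use induction on $n$.
The hypothesis gives $n>k$, and we may assume that $G$ is not $k$-connected.
Partition $V(G)$ into sets $A_1$, $A_2$ and $Y$, where $|Y|<k$, the sets $A_i$ are nonempty, and no edge joins $A_1$ to $A_2$.
Every $K$-connected subgraph lies in $G[A_1\cup Y]$ or in $G[A_2\cup Y]$.
Let $Y_i$ be the set of vertices of $Y$ that lie in a $K$-connected subgraph of $G[A_i\cup Y]$.
Then $Y=Y_1\cup Y_2$, so $A_1\cup(Y\setminus Y_2)$ and $A_2\cup(Y\setminus Y_1)$ are disjoint.
By symmetry, we may assume that $V_1=A_1\cup(Y\setminus Y_2)$ has at most $n/2$ vertices.

Put $V_2=V(G)\setminus V_1=A_2\cup Y_2$.
Every vertex of $V_2$ lies in a $K$-connected subgraph of $G[V_2]$.
Every vertex of $V_1$ lies in a $K$-connected subgraph of $G[A_1\cup Y]$, and hence in a $(K-k+1)$-connected subgraph of $G[V_1]$.
Since $K-k+1\geq k+(k-1)\log|V_1|$, the induction hypothesis gives $k$-proper partitions of both $G[V_1]$ and $G[V_2]$.\qed

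\section{Sharpness of the main results}\label{sharp}

We begin with the obstruction that produces the threshold.
It is obtained by joining the leaves of a rooted tree to their ancestors, a type of construction familiar from coloring problems; see, for example, \cite{AKRWZ}.

\begin{proposition}\label{tree}
  Let $\delta\geq2k$, and put $h=\lceil\delta/(k-1)\rceil$ and $b=\lfloor(n/2)^{1/h}\rfloor$.
  If $b\geq\delta$, then $\cov_k(n,\delta)\leq3\delta n/b$.
\end{proposition}

\begin{proof}
  Take a rooted tree whose inner nodes form $h$ levels, with each inner node above the last level having $b$ children.
  Associate $k-1$ vertices, called \textit{hubs}, with each inner node.
  There are at most $2(k-1)b^{h-1}\leq(k-1)n/b\leq n/2$ hubs.
  Attach leaves as evenly as possible to the $b^{h-1}$ inner nodes of the last level, until the hubs and leaves together number $n$.
  Each of these nodes receives at least $b$ leaves.
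  Let $G$ be the bipartite graph that joins each leaf to all hubs of its ancestors.
  Leaves have degree $(k-1)h\geq\delta$, and hubs have degree at least $b\geq\delta$.

  Let $J$ be a $k$-connected subgraph of $G$.
  It contains at least two leaves.
  Let $t$ be the lowest common ancestor of its leaves.
  The hubs of $t$ and of the ancestors of $t$ separate two leaves of $J$, so $J$ contains at least $k$ of these hubs.
  Only $k-1$ hubs belong to $t$.
  Hence $J$ contains a hub $y_J$ of a proper ancestor $t'$ of $t$.
  All leaves of $J$ lie below a single child of $t'$, so they form at most a fraction $2/b$ of the neighbors of $y_J$.

  In a $k$-packing, the hubs $y_J$ are distinct, and none of them belongs to the last level.
  The degrees of the hubs of any one level sum to at most $(k-1)n$.
  The packing therefore covers at most $2(k-1)(h-1)n/b\leq2\delta n/b$ leaves, and at most $(k-1)n/b$ hubs.
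\end{proof}

Under the hypotheses of Theorem~\ref{below}, put $\nu=n^{(k-1)/\delta}\geq\delta^{1+\eps}$.
Then $b=\nu^{1-o(1)}$, so $b\geq\delta$ for large $\delta$.
Since $\nu/\delta\geq\nu^{\eps/(1+\eps)}$, Proposition~\ref{tree} gives $\cov_k(n,\delta)\leq n(\delta/\nu)^{1-o(1)}$.
This completes the proof of Theorem~\ref{below}.

The next construction is a variant of the example in \cite{Ferrara}.
It supplies the lower bounds in Corollary~\ref{order}.

\begin{proposition}\label{local}
  If $k\leq\delta\leq\frac12\sqrt{(k-1)n}$, then $\df_k(n,\delta)\geq(k-1)^2n/(8\delta^2)$.
\end{proposition}

\begin{proof}
  Take $p=\lceil\delta/(k-1)\rceil$ disjoint cliques of size $\delta+1$, and mark $k-1$ vertices in each.
  Add an independent set $S$ of size $k-1$, and join it to all marked vertices.
  The resulting graph has minimum degree at least $\delta$, and its order is $k-1+p(\delta+1)\leq4\delta^2/(k-1)$.

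  Suppose that a $k$-connected subgraph contains a vertex $s\in S$.
  Since $s$ has only $k-1$ neighbors in each clique, the subgraph meets two cliques.
  It is then disconnected by its vertices in $S$, a contradiction.
  Thus no vertex of $S$ can be covered.

  Take $\lfloor(k-1)n/(4\delta^2)\rfloor\geq(k-1)n/(8\delta^2)$ disjoint copies of this graph, and enlarge one clique by unmarked vertices to make the order $n$.
  Each copy contributes $k-1$ to the deficiency.
\end{proof}

The number of members in Theorems~\ref{main} and \ref{allk} also has the right order.
Indeed, consider a disjoint union of cliques with sizes between $\delta+1$ and $2\delta+1$.
A $k$-packing that covers half of its vertices has at least $n/(4\delta+2)$ members.

Finally, for $k=2$ the bound in Theorem~\ref{cover} is best possible up to an additive constant.
Let $T_0=K_1$, and obtain $T_h$ from two disjoint copies of $T_{h-1}$ by adding a vertex $r$ adjacent to all their vertices.
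Then $T_h$ has order $n=2^{h+1}-1$.
Every vertex lies in a clique of size $h+1$, which is $h$-connected, and $h=\log(n+1)-1$.
In a $2$-proper partition of $T_h$, the part containing $r$ would meet only one of the two copies, so the other copy would have a $2$-proper partition of its own.
Since $T_0$ has no such partition, neither does $T_h$.

\end{document}
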